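\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{cite}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A direct proof of the middle eigenvalue regularity criterion for the Navier-Stokes equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Neustupa and Penel, and of Miller, that the positive part of the middle eigenvalue of the strain controls enstrophy growth for the Navier-Stokes equation on $\R^3$. The earlier proofs known to us first produce a vortex stretching term and then remove it with a second integral identity. We show that this term never appears if, in the ordinary $\dot H^1$ estimate, $3\Delta u$ is written as the divergence of $3\nabla\otimes u+(\nabla\otimes u)^T$. The proof does not use the vorticity, the strain equation, Betchov's identity, or the isometry between strain and vorticity. It gives Miller's estimate for the full range of exponents, with an external force, and with the explicit constant $4^p$.
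\end{abstract}

\section{Introduction}

A viscous incompressible fluid filling $\R^3$, with velocity $u$, pressure $\Pi$ and external force $f$, obeys the Navier-Stokes equation
\begin{equation}\label{NS}
\partial_t u-\Delta u+(u\cdot\nabla)u+\nabla\Pi=f,\qquad \nabla\cdot u=0.
\end{equation}
We will need two matrices, the velocity gradient $G=\nabla\otimes u$ and the strain $S$:
\begin{equation}
G_{ij}=\partial_iu_j,\qquad S=\tfrac12\left(G+G^T\right).
\end{equation}
We write $X:Y=\tr(XY^T)$ and $|X|^2=X:X$, so that $|S|\le|G|$ and $\|u\|_{\dot H^1}=\|G\|_{L^2}$. The eigenvalues $\lambda_1\le\lambda_2\le\lambda_3$ of $S$ sum to $\nabla\cdot u=0$, and we set $\lambda_2^+=\max\{\lambda_2,0\}$.

Our subject is the main theorem of Miller's paper \cite{MillerStrain}.

\begin{theorem}[Middle eigenvalue criterion]\label{IntroMain}
Take $f=0$, and let $u$ be a mild $\dot H^1$ solution of \eqref{NS} with initial data $u^0$ and maximal interval of existence $[0,T_{max})$. Fix $\frac32<q\le+\infty$ and define $p$ by $\frac2p+\frac3q=2$. Then for every $T<T_{max}$,
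\begin{equation}
\|u(\cdot,T)\|_{\dot H^1}^2\le\left\|u^0\right\|_{\dot H^1}^2
\exp\left(4^p\int_0^T\|\lambda_2^+(\cdot,t)\|_{L^q}^p\,dt\right).
\end{equation}
Consequently $T_{max}$ can be finite only if $\int_0^{T_{max}}\|\lambda_2^+(\cdot,t)\|_{L^q}^p\,dt=+\infty$.
\end{theorem}

The corresponding scale critical condition on the whole gradient is due to Beir\~ao da Veiga \cite{BdV}. Neustupa and Penel \cite{NP1,NP2} were the first to show that $\lambda_2^+$ suffices. Chae \cite{Chae} independently found the case $q=+\infty$ while studying the Euler equation, and Miller, also independently, proved the estimate in the form above with an unspecified constant $C_q$. See \cite{MillerSum} for extensions and \cite{MillerSurvey} for a survey.

All of these proofs of the $\lambda_2^+$ criterion rest on the fact that enstrophy production depends on the strain alone:
\begin{equation}\label{IntroId}
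\left<(u\cdot\nabla)u,\Delta u\right>=-\frac43\int_{\R^3}\tr(S^3).
\end{equation}
In each derivation that we know, a first computation leaves the vortex stretching integral $\int\omega\cdot S\omega$, where $\omega=\nabla\times u$, and a second computation is needed to eliminate it. Chae compares the balance laws for $\nabla\otimes u$ and for $\omega$; according to \cite{MillerModel}, the method of Neustupa and Penel is similar. Miller \cite{MillerStrain} derives the evolution equation and constraint space for $S$, and compares the balance laws for $S$ and for $\omega$.

The shortest route we know is the later one in \cite{MillerModel}, summarized in \cite[Proposition 1.1]{MillerInteraction}. It starts from the $L^2$ balance for the vorticity equation. A separate integration by parts gives Betchov's identity $\int\tr(G^3)=0$ (see \cite{Betchov}, and \cite{CW} for its earlier appearance in work of Townsend). This identity is rewritten in terms of $S$ and $\omega$, and an isometry is used to pass between the norms of $\omega$, $S$ and $G$.

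We will obtain \eqref{IntroId} from the first computation alone. The textbook $\dot H^1$ estimate integrates by parts using the fact that $\Delta u$ is the divergence of $G$. Since $G^T$ has divergence zero, $3\Delta u$ is also the divergence of $3G+G^T$. The cubic term produced by this choice is
\begin{equation}
G^2:\left(3G+G^T\right)=\tfrac12\tr\left((G+G^T)^3\right),
\end{equation}
which is already a function of the strain. The weights $3$ and $1$ are just binomial coefficients. With this change, the criterion on $\lambda_2^+$ requires no more integration by parts than the classical criterion on the whole gradient, and the vorticity need not be introduced.

Section 2 contains this computation and the resulting bound in terms of $\lambda_2^+$. Section 3 recalls the standard facts about mild solutions that underlie any $\dot H^1$ continuation criterion. Section 4 proves Theorem \ref{IntroMain}, including the version with a force.

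\begin{remark}
Neither Theorem \ref{IntroMain} nor the identity \eqref{IntroId} is new. Our contribution is the derivation of \eqref{IntroId} from the matrix $3G+G^T$, which we have not seen elsewhere. The freedom to add a multiple of $G^T$ under the divergence is familiar from boundary value problems for the Stokes system \cite{MW}. The pointwise inequality in Corollary \ref{Bound} is that of \cite[Lemma 5.1]{MillerStrain}, and we include its proof. The Gr\"onwall argument in section 4 is the usual one \cite{BdV,MillerStrain}, arranged to treat all $q$ at once.
\end{remark}

\section{The nonlinear term and the strain tensor}

Time plays no role in this section. As usual, $\dot H^1$ consists of the fields $u\in L^6(\R^3)$ with $G\in L^2$, and $u\in\dot H^1\cap\dot H^2$ means that in addition $G\in H^1$. The Sobolev inequality on $\R^3$ holds with constant $C_s=\frac1{\sqrt3}\left(\frac2\pi\right)^{2/3}<1$ \cite{Talenti}, so for such fields
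\begin{equation}\label{Sob}
\|G\|_{L^6}\le\|\nabla G\|_{L^2}=\|\Delta u\|_{L^2}.
\end{equation}

\begin{proposition}[Enstrophy production]\label{Identity}
The identity \eqref{IntroId} holds for every divergence free $u\in\dot H^1\cap\dot H^2$.
\end{proposition}

\begin{proof}
Set $w=(u\cdot\nabla)u$ and $M=3G+G^T$. The product rule and $\nabla\cdot u=0$ give
\begin{equation}
\nabla\otimes w=(u\cdot\nabla)G+G^2,\qquad \sum_i\partial_iM_{ij}=3\Delta u_j.
\end{equation}
Since $u\in W^{1,6}\subset L^\infty$ and $G\in H^1\subset L^4$, both $w$ and $M$ lie in $H^1$. Integrating by parts,
\begin{equation}\label{Parts}
3\left<w,\Delta u\right>=-\int_{\R^3}\big((u\cdot\nabla)G\big):M-\int_{\R^3}G^2:M.
\end{equation}
The first integrand is $u\cdot\nabla\phi$ with $\phi=\frac32|G|^2+\frac12\tr(G^2)\in W^{1,1}$. Its integral vanishes because $u$ is bounded and divergence free. For the second integrand, expand $(G+G^T)^3$ and use the invariance of the trace under transposition and cyclic permutation:
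\begin{equation}
8\tr(S^3)=2\tr(G^3)+6\tr(G^2G^T)=2\,G^2:M.
\end{equation}
Thus \eqref{Parts} reads $3\left<w,\Delta u\right>=-4\int\tr(S^3)$.
\end{proof}

\begin{corollary}[Bound by the middle eigenvalue]\label{Bound}
For every divergence free $u\in\dot H^1\cap\dot H^2$,
\begin{equation}
\left<(u\cdot\nabla)u,\Delta u\right>\le2\int_{\R^3}\lambda_2^+|S|^2\le2\int_{\R^3}\lambda_2^+|G|^2.
\end{equation}
\end{corollary}

\begin{proof}
The eigenvalues sum to zero, so $\lambda_1^3+\lambda_2^3+\lambda_3^3=3\lambda_1\lambda_2\lambda_3$ and $\lambda_1\le0\le\lambda_3$. Therefore
\begin{equation}
-\tfrac43\tr(S^3)=4\lambda_2|\lambda_1\lambda_3|\le2\lambda_2^+\left(\lambda_1^2+\lambda_3^2\right)\le2\lambda_2^+|S|^2.
\end{equation}
Integrate this inequality and apply Proposition \ref{Identity}.
\end{proof}

\begin{remark}
The following comparison with earlier proofs is not needed later. If we use $G+cG^T$ in place of $M$, and split $G$ into strain and vorticity, the same computation gives
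\begin{equation}
\left<(u\cdot\nabla)u,\Delta u\right>=-(1+c)\int_{\R^3}\tr(S^3)+\frac{1-3c}{4}\int_{\R^3}\omega\cdot S\omega
\end{equation}
for every real $c$. The values $c=-1,0,1$ give the production terms in the balance laws for $\omega$, $G$ and $S$ respectively. Chae combines $c=-1$ with $c=0$, and Miller \cite{MillerStrain} combines $c=-1$ with $c=1$. Betchov's identity says that the right side does not depend on $c$. The underlying cancellation is therefore the same in all of these proofs and in ours. The saving comes from starting at $c=\frac13$, the one value at which there is nothing to eliminate.
\end{remark}

\section{Mild solutions and the growth of enstrophy}

The material in this section is classical and does not involve the strain. Let $P$ be the orthogonal projection of $L^2$ onto divergence free fields. Let $X_T$ be the space of divergence free fields in $C([0,T];\dot H^1)\cap L^2([0,T];\dot H^2)$, with norm
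\begin{equation}
\|v\|_{X_T}^2=\sup_{0\le t\le T}\|v\|_{\dot H^1}^2+\int_0^T\|\Delta v\|_{L^2}^2\,dt.
\end{equation}
We have $\|(v\cdot\nabla)z\|_{L^2}\le\|v\|_{L^6}\|\nabla\otimes z\|_{L^3}\le\|v\|_{\dot H^1}\|z\|_{\dot H^1}^{1/2}\|\Delta z\|_{L^2}^{1/2}$ by the H\"older and Sobolev inequalities, and hence
\begin{equation}\label{Bilinear}
\|(v\cdot\nabla)z\|_{L^2([0,T];L^2)}\le T^{1/4}\|v\|_{X_T}\|z\|_{X_T}.
\end{equation}
Fix $0<T^*\le+\infty$ and a force $f$ that belongs to $L^2([0,T];L^2)$ for every $T<T^*$. Our solutions are those of \cite[Definition 4.1]{MillerStrain}, with the pressure eliminated by $P$. They need not have finite energy.

\begin{definition}[Mild solutions]
Let $u^0\in\dot H^1$ be divergence free and let $T<T^*$. A field $u\in X_T$ is a mild solution of \eqref{NS} on $[0,T]$ if
\begin{equation}\label{Duhamel}
u(\cdot,t)=e^{t\Delta}u^0+\int_0^te^{(t-\tau)\Delta}P\big(f-(u\cdot\nabla)u\big)(\cdot,\tau)\,d\tau
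\end{equation}
for $0\le t\le T$. The supremum of those $T$ for which a mild solution exists is denoted by $T_{max}$.
\end{definition}

We will use the energy identity for the linear heat equation \cite[Lemma 5.10]{BCD}. If $v^0\in\dot H^1$ and $g\in L^2([0,T];L^2)$ are divergence free, then $v=e^{t\Delta}v^0+\int_0^te^{(t-\tau)\Delta}g\,d\tau$ lies in $X_T$, the function $\|v\|_{\dot H^1}^2$ is absolutely continuous, and for almost every $t$,
\begin{equation}\label{Heat}
\partial_t\|v\|_{\dot H^1}^2=-2\|\Delta v\|_{L^2}^2-2\left<g,\Delta v\right>.
\end{equation}

\begin{proposition}[Enstrophy balance and continuation]\label{Classical}
We have $T_{max}>0$, and the mild solution is unique. The function $\|G\|_{L^2}^2$ is locally absolutely continuous on $[0,T_{max})$, and for almost every $t$,
\begin{equation}\label{Balance}
\partial_t\|G\|_{L^2}^2=-2\|\Delta u\|_{L^2}^2+2\left<(u\cdot\nabla)u,\Delta u\right>-2\left<f,\Delta u\right>.
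\end{equation}
If $T_{max}<T^*$, then $\|G\|_{L^2}$ is unbounded on $[0,T_{max})$.
\end{proposition}

\begin{proof}
By \eqref{Bilinear}, we may apply \eqref{Heat} to \eqref{Duhamel}. This gives \eqref{Balance}, since $P\Delta u=\Delta u$.

The remaining claims come from the fixed point argument of Fujita and Kato \cite{FK}, which we recall in order to cover the force. From \eqref{Heat} we get $\|v\|_{X_T}^2\le2\|v^0\|_{\dot H^1}^2+2\int_0^T\|g\|_{L^2}^2\,dt$. Suppose that $\|u^0\|_{\dot H^1}^2+\int_0^T\|f\|_{L^2}^2\,dt\le R^2$ and $T\le(10R)^{-4}$. Then by \eqref{Bilinear}, the right side of \eqref{Duhamel} is a contraction of the closed ball of radius $2R$ in $X_T$, so a solution exists. The same two estimates, applied to the difference of two solutions on successive short intervals, give uniqueness. Finally, if $T_{max}<T^*$ and $\|G\|_{L^2}$ were bounded, one value of $R$ would serve for all starting times near $T_{max}$, and the solution would extend past $T_{max}$.
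\end{proof}

When $f=0$, mild solutions are smooth for $t>0$ \cite{FK}, so $T_{max}$ is also the lifespan of the smooth solution.

\section{The regularity criterion for the middle eigenvalue}

We now prove the criterion with an external force, as in \cite[Theorem 5.2]{MillerStrain}. Theorem \ref{IntroMain} is the case $f=0$, $T^*=+\infty$.

\begin{theorem}[Middle eigenvalue criterion with a force]\label{Main}
Let $u$ be the mild solution of \eqref{NS} on $[0,T_{max})$. Fix $\frac32<q\le+\infty$ and define $p$ by $\frac2p+\frac3q=2$. Then for every $T<T_{max}$,
\begin{equation}\label{Estimate}
\|u(\cdot,T)\|_{\dot H^1}^2\le\left(\left\|u^0\right\|_{\dot H^1}^2+\int_0^T\|f\|_{L^2}^2\,dt\right)
\exp\left(4^p\int_0^T\|\lambda_2^+\|_{L^q}^p\,dt\right).
\end{equation}
Consequently $T_{max}<T^*$ is possible only if $\int_0^{T_{max}}\|\lambda_2^+\|_{L^q}^p\,dt=+\infty$.
\end{theorem}

\begin{proof}
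We may assume that the integral in the exponent is finite. For almost every $t$ we have $u(\cdot,t)\in\dot H^1\cap\dot H^2$. Inserting Corollary \ref{Bound} and $2|\left<f,\Delta u\right>|\le\|f\|_{L^2}^2+\|\Delta u\|_{L^2}^2$ into \eqref{Balance} gives
\begin{equation}\label{Growth}
\partial_t\|G\|_{L^2}^2\le-\|\Delta u\|_{L^2}^2+4\int_{\R^3}\lambda_2^+|G|^2+\|f\|_{L^2}^2.
\end{equation}
The relation between $p$ and $q$ says that $|G|^2=|G|^{2/p}|G|^{3/q}$, and also that $\frac1q+\frac1p+\frac1{2q}=1$. By H\"older's inequality with exponents $q,p,2q$, followed by \eqref{Sob},
\begin{equation}\label{Absorb}
\begin{split}
4\int_{\R^3}\lambda_2^+|G|^2
&\le4\|\lambda_2^+\|_{L^q}\|G\|_{L^2}^{2/p}\|G\|_{L^6}^{3/q}\\
&\le\left(4^p\|\lambda_2^+\|_{L^q}^p\|G\|_{L^2}^2\right)^{\frac1p}\left(\|\Delta u\|_{L^2}^2\right)^{1-\frac1p}\\
&\le4^p\|\lambda_2^+\|_{L^q}^p\|G\|_{L^2}^2+\|\Delta u\|_{L^2}^2.
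\end{split}
\end{equation}
The last step holds because a weighted geometric mean of two nonnegative numbers is at most the larger of them. When $q=+\infty$, the factors with exponent zero are read as $1$. Combining \eqref{Growth} and \eqref{Absorb},
\begin{equation}
\partial_t\|G\|_{L^2}^2\le4^p\|\lambda_2^+\|_{L^q}^p\|G\|_{L^2}^2+\|f\|_{L^2}^2,
\end{equation}
and Gr\"onwall's inequality gives \eqref{Estimate}.

If $T_{max}<T^*$ and $\int_0^{T_{max}}\|\lambda_2^+\|_{L^q}^p\,dt$ were finite, then \eqref{Estimate} would bound $\|G\|_{L^2}$ on $[0,T_{max})$, contradicting Proposition \ref{Classical}.
\end{proof}

\begin{remark}
The theorem in \cite{MillerStrain} asks only for a constant depending on $q$, and so we used the crude bounds $|S|\le|G|$ and $C_s<1$. The two explicit constants that accompany it there can also be recovered. Keep $|S|^2$ in Corollary \ref{Bound}, and note that $2\|S\|_{L^2}^2=\|G\|_{L^2}^2$ and $2\|\nabla S\|_{L^2}^2=\|\Delta u\|_{L^2}^2$ by Plancherel's theorem. Then
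\begin{equation}
\left<(u\cdot\nabla)u,\Delta u\right>\le\min\left\{\|\lambda_2^+\|_{L^\infty}\|G\|_{L^2}^2,\;C_s^2\|\lambda_2^+\|_{L^{3/2}}\|\Delta u\|_{L^2}^2\right\}.
\end{equation}
The first bound replaces $4$ by $2$ in \eqref{Estimate} when $q=+\infty$. The second bound and \eqref{Balance} give $\partial_t\|G\|_{L^2}^2\le\frac1{2\epsilon}\|f\|_{L^2}^2$ whenever $C_s^2\|\lambda_2^+\|_{L^{3/2}}\le1-\epsilon$ with $\epsilon>0$. Hence $T_{max}<T^*$ forces $\limsup_{t\to T_{max}}\|\lambda_2^+\|_{L^{3/2}}\ge C_s^{-2}$, which is the borderline result \cite[Theorem 5.3]{MillerStrain}.
\end{remark}

\end{document}
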